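\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The fixed point property and weak compactness]{Banach spaces in which the fixed point property for nonexpansive mappings characterizes weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed bounded convex subset of $c_0$ has the fixed point property for nonexpansive mappings exactly when it is weakly compact. We investigate which other spaces behave in this way. We first prove that a Banach space contains a non-weakly compact set with the fixed point property whenever the canonical projection $\pi$ of its third dual satisfies $\|I-\pi\|>1$. We then prove that M-embedded spaces contain no such set. It follows that the equivalence holds in a Lindenstrauss space if and only if the space is $c_0(\Gamma)$, and in a C$^*$-algebra if and only if it is an algebra of compact operators. We also show that a space with an unconditional basis can be renormed to satisfy the equivalence if and only if it does not contain $\ell_1$, and that James' space can be so renormed.
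\end{abstract}

\subjclass[2020]{Primary 47H10; Secondary 47H09, 46B03, 46B20, 46B25}
\keywords{nonexpansive mappings, weak compactness, M-embedded spaces, Lindenstrauss spaces, C$^*$-algebras}

\maketitle

\section{Introduction}

Let $K$ be a nonempty closed bounded convex subset of a real Banach space $X$. We say that $K$ has the fixed point property (FPP) if every mapping $T:K\to K$ with $\|Tx-Ty\|\le\|x-y\|$ for all $x,y\in K$ has a fixed point. Such mappings are called nonexpansive. The space $X$ has the weak FPP if all its weakly compact convex subsets have the FPP. We say that $X$ has \emph{property (W)} if the converse holds, that is, if every closed bounded convex subset with the FPP is weakly compact. When $X$ has both properties, \emph{the FPP characterizes weak compactness in $X$}.

The model case is $c_0$. Maurey \cite{Mau} proved that it has the weak FPP. Llorens-Fuster and Sims \cite{LS} conjectured that it has property (W), and Dowling, Lennard and Turett \cite{DLT} confirmed this. On the other hand, property (W) fails in $\ell_1$, by Goebel and Kuczumow \cite{GK}, and in $c$, by Gallagher, Lennard and Popescu \cite{GLP}. It also fails in every nonreflexive space all of whose closed bounded convex subsets have the FPP, such as Lin's renorming of $\ell_1$ \cite{Lin} and Barroso's recent renorming of $c_0$ \cite{Bar}. In reflexive spaces property (W) is trivial, and the weak FPP has now been established in \cite{OAI}.

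These results leave open the question of which nonreflexive spaces behave like $c_0$, and our purpose is to answer it for the classical families. We know of no earlier nonreflexive example apart from the subspaces of $c_0(\Gamma)$. There are fixed point characterizations of weak compactness in more general spaces (see \cite{DJP,BF}), but they use other classes of mappings and test all closed convex subsets of $K$. Here the mapping must be nonexpansive and must be defined on the whole of $K$.

In Section \ref{sec:sets} we obtain a necessary condition that is valid in every Banach space: property (W) implies $\|I-\pi\|\le1$, where $\pi$ is the canonical projection of $X^{***}$ onto $X^*$ (Theorem \ref{thm:cone}). This explains the behaviour of $\ell_1$ and of $c$ by a single argument. It also shows that (W) fails in every space containing an isomorphic copy of $\ell_1$, and that it fails for an open dense set of equivalent norms on every nonreflexive space.

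Section \ref{sec:suff} contains the sufficient conditions. Theorem \ref{thm:M} extends the theorem of Dowling, Lennard and Turett from $c_0$ to all M-embedded spaces. Theorem \ref{thm:renorm} gives equivalent norms for which the FPP characterizes weak compactness on spaces with a shrinking unconditional basis, and also on James' space, which does not contain $c_0$.

In Section \ref{sec:class} we combine the two directions. The main result, Theorem \ref{thm:main}, characterizes property (W) among all spaces with an L-embedded dual. This settles the question for Lindenstrauss spaces (isometric preduals of $L_1$-spaces) and for C$^*$-algebras. Theorem \ref{thm:unc} settles its isomorphic version for spaces with an unconditional basis. For an arbitrary norm on an arbitrary space our necessary and sufficient conditions differ, and we do not claim a characterization in that generality.

We write $B_X$ for the closed unit ball of $X$. The projection $\pi$ is given by $\pi\varphi=\varphi|_X$, and its kernel is $X^\perp$. Following \cite{HWW}, $X$ is \emph{M-embedded} if $X^{***}=X^*\oplus_1X^\perp$, and $Y$ is \emph{L-embedded} if $Y^{**}=Y\oplus_1S$ for some subspace $S$. Complex spaces are regarded as real ones, which preserves both properties. An \emph{approximate fixed point sequence} (a.f.p.s.) of $T$ is a sequence with $\|x_k-Tx_k\|\to0$. If $T$ is nonexpansive, every nonempty closed bounded convex $T$-invariant set contains an a.f.p.s., and every a.f.p.s. satisfies
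\begin{equation}\label{eq:afps}
\limsup_k\|x_k-Tx\|\le\limsup_k\|x_k-x\|
\end{equation}
for all $x$ in the domain of $T$.

\section{A class of non-weakly compact sets with the fixed point property}\label{sec:sets}

The sets studied in this section are built from sequences that violate Grothendieck's double limit criterion. Put
\[
\gamma(X)=\sup\Big\{\lim_i\lim_nf_i(y_n)-\lim_n\lim_if_i(y_n)\Big\},
\]
where the supremum is over all sequences $(y_n)\subset B_X$ and $(f_i)\subset B_{X^*}$ for which the limits exist. This is the value at $B_X$ of a well-known measure of weak noncompactness (see \cite{AC}). We include the standard argument that relates it to $\pi$.

\begin{lem}\label{lem:gamma}
For every Banach space, $\gamma(X)=\|I-\pi\|$.
\end{lem}

\begin{proof}
The norm $\|I-\pi\|$ is the supremum of $\varphi(z)-z(f)$, where $z\in B_{X^{**}}$, $\varphi\in B_{X^{***}}$ and $f=\varphi|_X$. Given $(y_n)$ and $(f_i)$ as above, let $z$ and $\varphi$ be their weak$^*$ cluster points in $X^{**}$ and $X^{***}$. The two iterated limits are then $\varphi(z)$ and $z(f)$.

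Conversely, given $z$ and $\varphi$, use Goldstine's theorem to choose $f_1,y_1,f_2,y_2,\dots$ in the unit balls so that
\begin{align*}
|z(f_i)-\varphi(z)|&<1/i, & |f_i(y_n)-f(y_n)|&<1/i\quad(n<i),\\
|f(y_n)-z(f)|&<1/n, & |f_i(y_n)-z(f_i)|&<1/n\quad(i\le n).
\end{align*}
Again the iterated limits are $\varphi(z)$ and $z(f)$.
\end{proof}

To a bounded sequence $(y_n)$ in $X$ we associate the bounded convex set
\begin{equation}\label{eq:K}
K=\Big\{\sum_{n=1}^\infty t_ny_n:\ t_n\ge0,\ \sum_{n=1}^\infty t_n\le1\Big\}.
\end{equation}
Every sequence in $K$ has a subsequence $x_k=\sum_nt^k_ny_n$ such that
\[
\lim_kt^k_n=t_n\quad\text{for each }n,\qquad \lim_k\sum_nt^k_n=\sum_nt_n+s
\]
for some $t_n\ge0$ and $s\ge0$. In this situation we put $u=\sum_nt_ny_n\in K$ and say that $(x_k)$ has \emph{type} $(u,s)$.

\begin{lem}\label{lem:type}
Let $(x_k)$ have type $(u,s)$. Then
\begin{enumerate}
\item[(a)] $\limsup_k\|x_k-u\|\le s\limsup_n\|y_n\|$;
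\item[(b)] if $g\in X^*$ and $g(y_n)\to a$, then $g(x_k)\to g(u)+sa$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $N$ we have
\[
x_k-u=\sum_{n\le N}(t^k_n-t_n)y_n-\sum_{n>N}t_ny_n+\sum_{n>N}t^k_ny_n .
\]
As $k\to\infty$, the first sum tends to $0$ and $\sum_{n>N}t^k_n\to s+\sum_{n>N}t_n$. Both assertions follow on letting $k\to\infty$ and then $N\to\infty$.
\end{proof}

We can now prove the necessary condition. As in Caristi's theorem \cite{Car}, the lengths of the steps of an iteration are controlled by the increments of a bounded function. Here that function is a linear functional.

\begin{thm}\label{thm:cone}
Let $1\le\kappa<\gamma(X)$. Then $X$ contains a closed bounded convex set $K$ that is not weakly compact and has the FPP with respect to every norm $\nn{\cdot}$ satisfying $\|x\|\le\nn{x}\le\kappa\|x\|$ on $X$. In particular, property (W) implies $\|I-\pi\|\le1$.
\end{thm}

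\begin{proof}
Choose $(y_n)\subset B_X$ and $(f_i)\subset B_{X^*}$ such that, with
\[
\alpha_i=\lim_nf_i(y_n),\qquad\alpha=\lim_i\alpha_i,\qquad\beta=\lim_n\lim_if_i(y_n),
\]
we have $\delta:=\alpha-\beta-\kappa>0$. Let $f\in B_{X^*}$ be a weak$^*$ cluster point of $(f_i)$. Then $f(y_n)\to\beta$, and $f_i\to f$ pointwise on the closed linear span $Y$ of $(y_n)$. Define $K$ by \eqref{eq:K}.

Let $(x_k)\subset K$ have type $(u,s)$. By Lemma \ref{lem:type}(b),
\[
\psi:=\lim_kf(x_k)=f(u)+s\beta .
\]
For $x\in Y$ and every $i$, the same lemma gives
\[
\limsup_k\|x_k-x\|\ge\lim_kf_i(x_k-x)=f_i(u)+s\alpha_i-f_i(x).
\]
Letting $i\to\infty$, we obtain
\begin{equation}\label{eq:key}
\limsup_k\|x_k-x\|\ge\psi+s(\alpha-\beta)-f(x)\qquad(x\in Y).
\end{equation}

If $(x_k)$ converges in norm to $x$, then $\psi=f(x)$, and \eqref{eq:key} forces $s=0$. Hence $x=u$ by Lemma \ref{lem:type}(a), which proves that $K$ is closed. A weak cluster point $y$ of $(y_n)$ would belong to $Y$ and satisfy $\alpha=\lim_if_i(y)=f(y)=\beta$. So $K$ is not weakly compact.

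Now let $T:K\to K$ be nonexpansive for $\nn{\cdot}$. Take an a.f.p.s. $(x_k)$ of type $(u,s)$ and put
\[
D=\Big\{x\in K:\ \limsup_k\nn{x_k-x}\le\kappa s\Big\}.
\]
This set is closed and convex. It is $T$-invariant by \eqref{eq:afps}, and it contains $u$ by Lemma \ref{lem:type}(a). By \eqref{eq:key} and Lemma \ref{lem:type}(a), every $x\in D$ satisfies
\[
f(x)\ge\psi+\delta s,\qquad\|x-u\|\le2\kappa s .
\]
Choose an a.f.p.s. $(x_k')$ in $D$ of type $(u',s')$, and let $\psi'=\lim_kf(x'_k)$. Since also $Tu\in D$, we get
\[
\psi'\ge\psi+\delta s,\qquad\|u'-u\|\le s'+2\kappa s,\qquad\|Tu-u\|\le2\kappa s .
\]
Repeating this step, we obtain $u_m\in K$, $s_m\ge0$ and $\psi_m\in[-1,1]$ with
\[
\psi_{m+1}\ge\psi_m+\delta s_m,\quad\|u_{m+1}-u_m\|\le s_{m+1}+2\kappa s_m,\quad\|Tu_m-u_m\|\le2\kappa s_m .
\]
The first inequality gives $\sum_ms_m\le2/\delta$. By the second, $(u_m)$ converges in $K$. By the third, its limit is a fixed point of $T$.
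\end{proof}

For $X=c$, take the coordinate functionals and the vectors $y_n$ that equal $1$ up to the $n$-th place and $-1$ afterwards. We get $\gamma(c)=2$, so the failure of (W) proved in \cite{GLP} is a particular case of Theorem \ref{thm:cone}. The phenomenon found in \cite{GK} turns out to survive every renorming.

\begin{cor}\label{cor:l1}
If $X$ contains a subspace isomorphic to $\ell_1$, then $\gamma(X)=2$. Hence $X$ fails property (W).
\end{cor}

\begin{proof}
Let $0<\theta<1$. By James' distortion theorem \cite{J1} there are $y_n\in B_X$ with $\|\sum a_ny_n\|\ge\theta\sum|a_n|$ for all $(a_n)\in\ell_1$. The Hahn--Banach theorem gives $f_i\in B_{X^*}$ with $f_i(y_n)=\theta$ for $i\le n$ and $f_i(y_n)=-\theta$ for $i>n$. Thus $\gamma(X)\ge2\theta$.
\end{proof}

In the next statement, the set of equivalent norms on $X$ carries the topology of uniform convergence on $B_X$.

\begin{cor}\label{cor:dense}
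If $X$ is not reflexive, then property (W) fails for an open dense set of equivalent norms on $X$. Consequently, $X$ is reflexive if and only if it has property (W) under every equivalent norm.
\end{cor}

\begin{proof}
By Lemma \ref{lem:gamma}, the norms with $\gamma>1$ form an open set. It remains to approximate an arbitrary equivalent norm $\|\cdot\|$ by such norms.

Let $0<\varepsilon<1$ and choose $\theta<1$ with $\lambda:=(1+\varepsilon)\theta>1+\varepsilon/2$. By James' characterization of reflexivity \cite{J2}, there are $y_n\in B_X$ and $f_i\in B_{X^*}$ with $f_i(y_n)=\theta$ for $i\le n$ and $f_i(y_n)=0$ for $i>n$. For $i,n\ge2$ put
\[
g_i=(1+\varepsilon)\big(f_i-\varepsilon(f_1-f_2)\big),\qquad v_n=y_n+\tfrac\varepsilon2y_1,
\]
and let $\nn{x}=\max\{\|x\|,\sup_{i\ge2}|g_i(x)|\}$. Then
\[
\|x\|\le\nn{x}\le(1+\varepsilon)(1+2\varepsilon)\|x\|,
\]
and each $g_i$ has norm at most one for $\nn{\cdot}$. We have $g_i(v_n)=\lambda(1-\varepsilon^2/2)$ for $i\le n$, and $g_i(v_n)=-\lambda\varepsilon^2/2$ for $i>n$. Therefore
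\[
\nn{v_n}\le\rho:=\max\{1+\varepsilon/2,\ \lambda(1-\varepsilon^2/2)\}<\lambda,
\]
and $\gamma(X,\nn{\cdot})\ge\lambda/\rho>1$.
\end{proof}

The converse of the last assertion of Theorem \ref{thm:cone} is false in general. The following example uses the nearest point argument of \cite{GK}.

\begin{example}\label{ex:sum}
Let $X=\ell_2\oplus_2c_0$ and write its elements as $x=(x^1,x^2)$. Since $X^{***}=\ell_2\oplus_2(\ell_1\oplus_1c_0^\perp)$, we have $\|I-\pi\|=1$. Define $K$ by \eqref{eq:K} with
\[
y_n=(e_n/n,\ e_1+\dots+e_n).
\]
The sequence $(y_n)$ has no weak cluster point, so $K$ is not weakly compact.

Let $(x_k)$ have type $(u,s)$. Lemma \ref{lem:type} shows that $\limsup_k\|x_k-u\|\le s$, that $x_k^1\to u^1$ in norm, and that $x^2_k(i)\to u^2(i)+s$ for each $i$. Hence
\[
\limsup_k\|x_k-x\|^2\ge\|u^1-x^1\|_2^2+s^2\qquad(x\in X).
\]
As before, this implies that $K$ is closed. If $(x_k)$ is an a.f.p.s. of a nonexpansive mapping $T:K\to K$, then \eqref{eq:afps} yields $(Tu)^1=u^1$. A point of $K$ is determined by its first component, so $Tu=u$. Thus $X$ fails property (W).
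\end{example}

\section{Sufficient conditions for the fixed point property to imply weak compactness}\label{sec:suff}

We now construct fixed point free mappings on arbitrary non-weakly compact sets. As in \cite{DLT}, they take values in the closed convex hull of a sequence that resembles the summing basis of $c_0$. The first lemma describes their common form.

\begin{lem}\label{lem:map}
Let $(y_n)$ be a bounded sequence in a closed convex set $K\subset X$, and let $F_n=\overline{\conv}\{y_j:j\ge n\}$. Suppose that the functions $t_n:X\to[0,1]$ satisfy
\[
1=t_0\ge t_1\ge t_2\ge\dots,\qquad t_n\to0\ \text{pointwise},\qquad t_n=1\ \text{on }F_n\quad(n\ge1).
\]
Then $Tx=\sum_{n\ge1}(t_{n-1}(x)-t_n(x))y_n$ defines a mapping $T:X\to K$ without fixed points, and
\begin{equation}\label{eq:diff}
Tx-Tx'=\lim_N\sum_{n=1}^N\big(t_n(x)-t_n(x')\big)(y_{n+1}-y_n).
\end{equation}
\end{lem}

\begin{proof}
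The coefficients of $Tx$ are nonnegative with sum one, so $Tx\in F_1\subset K$. Summation by parts gives \eqref{eq:diff}. If $x\in F_n$, then $t_0(x)=\dots=t_n(x)=1$, and so $Tx\in F_{n+1}$. A fixed point $x$ would therefore lie in every $F_n$, which contradicts $t_n(x)\to0$.
\end{proof}

Nonreflexive M-embedded spaces are known to contain asymptotically isometric copies of $c_0$ (see \cite{Pf}). We need a sequence of a similar kind inside a prescribed convex set. The next lemma allows us to select it.

\begin{lem}\label{lem:select}
Let $X$ be M-embedded, let $C\subset X$ be convex, and let $z\in X^{**}$ belong to the weak$^*$ closure of $C$. Suppose that $\xi_1,\dots,\xi_m\in X^{**}$, $\lambda_1,\dots,\lambda_m\in\mathbb R$ and
\[
r>r_0:=\max_j\max\{\|\xi_j\|,\ \dist(\xi_j+\lambda_jz,X)\}.
\]
Then there is $y\in C$ such that $\|\xi_j+\lambda_j(z-y)\|<r$ for all $j$.
\end{lem}

\begin{proof}
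Suppose not. In $(X^{**})^m$ with the maximum norm, the convex set
\[
\{(\xi_j+\lambda_j(z-y))_{j\le m}:\ y\in C\}
\]
then misses the open ball of radius $r$. Hence there are $\varphi_j\in X^{***}$ with $\sum_j\|\varphi_j\|=1$ and
\[
\sum_j\varphi_j\big(\xi_j+\lambda_j(z-y)\big)\ge r\qquad(y\in C).
\]
Write $\varphi_j=f_j+\psi_j$ with $f_j\in X^*$ and $\psi_j\in X^\perp$. The $j$-th term equals
\[
\xi_j(f_j)+\lambda_j(z-y)(f_j)+\psi_j(\xi_j+\lambda_jz).
\]
Letting $y\in C$ tend weak$^*$ to $z$, we obtain $r\le r_0\sum_j(\|f_j\|+\|\psi_j\|)=r_0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:M}
Let $X$ be M-embedded and let $K\subset X$ be closed, bounded, convex and not weakly compact. Then there is a nonexpansive mapping $T:X\to K$ without fixed points. In particular, $X$ has property (W).
\end{thm}

\begin{proof}
Since $\|I-\pi\|\le1$, Corollary \ref{cor:l1} shows that $X$ does not contain $\ell_1$. By the Eberlein--\v Smulian theorem and Rosenthal's $\ell_1$-theorem, some sequence $(x_k)$ in $K$ converges weak$^*$ to a point $z\in X^{**}\setminus X$. After multiplying $K$ by a scalar, we may assume that $\dist(z,X)=1$.

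Put $c_n=n/(n+1)$. We choose $y_n\in\conv\{x_k:k\ge n\}$ inductively, so that for every $N$ and all signs $\sigma_n=\pm1$,
\begin{equation}\label{eq:ind}
\Big\|\sum_{n<N}\sigma_nc_n(y_{n+1}-y_n)+\sigma_Nc_N(z-y_N)\Big\|<c_{N+1}.
\end{equation}
For $N=1$, apply Lemma \ref{lem:select} with $\xi_1=0$, $\lambda_1=c_1$ and $r=c_2$. Suppose that $y_1,\dots,y_N$ have been chosen. For each $\sigma=(\sigma_1,\dots,\sigma_{N+1})$, let $\xi_\sigma$ be the vector in \eqref{eq:ind} and let $\lambda_\sigma=\sigma_{N+1}c_{N+1}-\sigma_Nc_N$. Then
\[
\|\xi_\sigma\|<c_{N+1},\qquad\dist(\xi_\sigma+\lambda_\sigma z,X)=c_{N+1}.
\]
Lemma \ref{lem:select} gives $y_{N+1}\in\conv\{x_k:k\ge N+1\}$ with $\|\xi_\sigma+\lambda_\sigma(z-y_{N+1})\|<c_{N+2}$ for all $\sigma$. This is exactly \eqref{eq:ind} for $N+1$.

Averaging over the last sign in \eqref{eq:ind} and using the convexity of the norm, we get
\begin{equation}\label{eq:upper}
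\Big\|\sum_{n=1}^Na_n(y_{n+1}-y_n)\Big\|\le1\qquad\text{whenever }|a_n|\le c_n\text{ for all }n.
\end{equation}
With $F_n$ as in Lemma \ref{lem:map}, define $t_0=1$ and
\[
t_n(x)=\max\{0,\ 1-c_n\dist(x,F_n)\}.
\]
These functions decrease with $n$, and $t_n=1$ on $F_n$. Since $y_n\to z$ weak$^*$, for each $x\in X$ and $g\in B_{X^*}$ we have $\lim_n\dist(x,F_n)\ge(z-x)(g)$. Hence $\lim_n\dist(x,F_n)\ge\|z-x\|\ge1$, and so $t_n(x)\to0$.

Let $T$ be the mapping of Lemma \ref{lem:map}. Since $|t_n(x)-t_n(x')|\le c_n\|x-x'\|$, it is nonexpansive by \eqref{eq:diff} and \eqref{eq:upper}.
\end{proof}

Example \ref{ex:sum} shows that Theorem \ref{thm:M} does not extend to all spaces with a shrinking $1$-unconditional basis. However, an arbitrarily small change of the norm removes the obstruction. The same change works in James' space $J$.

For a finite list of real numbers put
\[
V(b_0,\dots,b_r)=\max_{0\le p_0<\dots<p_l\le r}\Big(\sum_{j=1}^l|b_{p_j}-b_{p_{j-1}}|^2\Big)^{1/2}.
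\]
We realize $J$ as the space of all $x\in c_0$ with $\|x\|=\sup_rV(0,x(1),\dots,x(r))<\infty$. Its unit vectors form a shrinking basis, and $J^{**}=J\oplus\mathbb R\mathbf 1$, where $\mathbf 1=(1,1,\dots)$ (see \cite[Example 1.d.2]{LT}).

The function $V$ is a seminorm on lists of a given length. It does not increase when an entry is deleted, and it does not change when an entry is repeated next to itself. By convexity, neither of the following operations increases $V$:
\begin{enumerate}
\item[(V1)] replacing an entry by a number lying between it and one of its neighbours;
\item[(V2)] inserting between two neighbours a number that lies between them.
\end{enumerate}

\begin{thm}\label{thm:renorm}
Let $(X,\|\cdot\|)$ be either
\begin{enumerate}
\item[(i)] a space with a normalized shrinking $1$-unconditional basis $(e_i)$, or
\item[(ii)] the space $J$ with its unit vector basis $(e_i)$.
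\end{enumerate}
Let $0<\varepsilon\le1$, $q(x)=\sum_i2^{-i}|e_i^*(x)|$ and $\nn{x}=\|x\|+\varepsilon q(x)$. Then the FPP characterizes weak compactness in $(X,\nn{\cdot})$.
\end{thm}

\begin{proof}
Let $P_m$ be the basis projections. In both cases $\|I-P_m\|\le1$ and $\|e_i^*\|\le1$, so $q(x)\le\|x\|$. For $z\in X^{**}$ we write $z(i)=z(e_i^*)$ and $P_mz=\sum_{i\le m}z(i)e_i$. Since the basis is shrinking, $P_mz\to z$ weak$^*$.

\smallskip
\textbf{Step 1.} \textit{The weak FPP.} This is Opial's argument \cite{Op}; renormings with Opial's property go back to \cite{vD}. Let $(v_k)$ be weakly null and let $x\in X$. For every $m$,
\[
\limsup_k\|v_k+x\|\ge\limsup_k\|(I-P_m)(v_k+x)\|\ge\limsup_k\|v_k\|-\|(I-P_m)x\| .
\]
Letting $m\to\infty$ and using $q(v_k)\to0$, we get
\[
\limsup_k\nn{v_k+x}\ge\limsup_k\nn{v_k}+\varepsilon q(x).
\]
Let $T$ be a $\nn{\cdot}$-nonexpansive self-mapping of a weakly compact convex set, and let $(x_k)$ be an a.f.p.s. converging weakly to $u$. Apply the last inequality with $v_k=x_k-u$ and $x=u-Tu$. By \eqref{eq:afps} we obtain $q(u-Tu)=0$, so $Tu=u$.

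\smallskip
\textbf{Step 2.} \textit{Construction of a fixed point free mapping.} Let $K$ be closed, bounded, convex and not weakly compact. As $X^*$ is separable, some sequence $(x_m)$ in $K$ converges weak$^*$ to a point $z\in X^{**}\setminus X$. We normalize $z$ by multiplying $K$ by a nonzero scalar, and choose functionals $f_n$, as follows.

In case (i), $\|z-P_mz\|$ decreases to a positive limit, and we arrange that this limit is $1$. Let $f_n\in B_{X^*}$ be a finite linear combination of the $e_i^*$, $i>n$, with $z(f_n)>1-1/n$. In case (ii), we arrange that $z=\mathbf 1+z_0$ with $z_0\in J$, and we let $f_n=e_n^*$.

In both cases $f_n\to0$ pointwise on $X$, and
\[
\delta_n:=\max\{0,1-z(f_n)\}+1/n\longrightarrow0 .
\]
Each $f_n$ involves finitely many coordinates. Hence there are constants $C_n\ge1$ with $\max_{k\le n}|f_k(h)|\le C_nq(h)$ for all $h\in X$. Fix a decreasing sequence of numbers $0<\eta_n\le1/n$ such that
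\begin{equation}\label{eq:eta}
\sum_n\eta_nC_n\le\varepsilon/7 .
\end{equation}

We choose integers $m_1<m_2<\dots$ and vectors $u_n\in\conv\{P_mz:m_n\le m<m_{n+1}\}$ and $y_n\in K$ with these properties:
\begin{enumerate}
\item[(a)] $f_1,\dots,f_n$ involve only the first $m_n$ coordinates;
\item[(b)] $\sum_{i>m_n}2^{-i}|z(i)|\le\eta_n$;
\item[(c)] $\|z-P_{m_n}z\|\le1+\eta_n$ in case (i), and $\|z_0-P_{m_n}z_0\|\le\eta_n$ in case (ii);
\item[(d)] $\|y_n-u_n\|\le\eta_n$.
\end{enumerate}
Conditions (a)--(c) hold for all large $m_n$. Once $m_n$ is fixed, Mazur's theorem applied to the weakly null sequence $(x_m-P_mz)_{m\ge m_n}$ gives $u_n$ and $y_n$, and we then take $m_{n+1}$ large enough.

Define $t_0=1$ and
\[
t_n(x)=\max\Big\{0,\ \min\{1,\ f_1(x)+\delta_1,\dots,f_n(x)+\delta_n\}\Big\}.
\]
These functions decrease pointwise to $0$. For $k\le j$, properties (a) and (d) give $f_k(y_j)+\delta_k\ge z(f_k)-\eta_j+\delta_k\ge1$. So $t_n=1$ on $F_n$, and Lemma \ref{lem:map} provides a fixed point free mapping $T:X\to K$.

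\smallskip
\textbf{Step 3.} \textit{The main estimate.} Fix $x,x'\in X$ and put
\[
h=x-x',\qquad d_n=t_n(x)-t_n(x'),\qquad M_n=\max_{k\le n}|f_k(h)|,\qquad M_0=0 .
\]
Then $|d_n|\le M_n\le\min\{\|h\|,C_nq(h)\}$. We claim that $S_N=\sum_{n\le N}d_n(u_{n+1}-u_n)$ satisfies
\begin{equation}\label{eq:claim}
\|S_N\|\le\|h\|+2\sum_n\eta_nM_n .
\end{equation}
Write $u_n(i)=a_n(i)z(i)$, where $a_n$ is a nonincreasing sequence with $a_n(i)=1$ for $i\le m_n$ and $a_n(i)=0$ for $i\ge m_{n+1}$. In particular $a_n\le a_{n+1}$.

In case (i), for every $i$ we have
\begin{align*}
|S_N(i)|&\le\sum_{n\le N}M_n\big(a_{n+1}(i)-a_n(i)\big)|z(i)|\\
&=\sum_{j\le N}(M_j-M_{j-1})\big(a_{N+1}(i)-a_j(i)\big)|z(i)| .
\end{align*}
The finitely supported vector $(a_{N+1}-a_j)|z|$ is dominated coordinatewise by $|z-P_{m_j}z|$. By (c), its norm is at most $1+\eta_j$. Thus $\|S_N\|\le M_N+\sum_j\eta_jM_j$, which gives \eqref{eq:claim}.

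In case (ii), property (c) yields $\|u_n-(a_n+z_0)\|\le\eta_n$. It is therefore enough to show that $R_N=\sum_{n\le N}d_n(a_{n+1}-a_n)$ has norm at most $\|h\|$. For $n\le N$ and $m_n\le i\le m_{n+1}$,
\[
R_N(i)=a_n(i)d_{n-1}+(1-a_n(i))d_n ,
\]
while $R_N(i)=a_{N+1}(i)d_N$ for $i\ge m_{N+1}$ and $R_N(i)=0$ for $i\le m_1$. So $R_N$ runs through the values $0,d_1,\dots,d_N,0$ and is monotone between consecutive ones. By (V2),
\[
\|R_N\|\le V(0,d_1,\dots,d_N,0).
\]

To estimate the right-hand side we use the fact that running minima do not increase distances in $p$-variation. This is known from the theory of the Skorokhod problem \cite{FS}, and we prove the form that we need. Let $g_0=1$ and $g_n=\min\{g_{n-1},x(n)+\delta_n\}$, so that $t_n(x)=\max\{0,g_n\}$. Define $g_n'$ in the same way from $x'$. The difference $b_n=g_n-g_n'$ lies between $b_{n-1}$ and $h(n)$. Applying (V1) from left to right, and recalling that $h\in c_0$, we get for every $r$
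\[
V(0,b_1,\dots,b_r,0)\le V(0,h(1),\dots,h(r),0)\le\|h\| .
\]
Let $r\le N$ be the largest index such that $g_n>0$ and $g_n'>0$ for all $n<r$. Then $d_n=b_n$ for $n<r$, and $d_r$ lies between $b_r$ and $0$. If $r<N$, one of the two sequences $(t_n(x))_{n\ge r}$ and $(t_n(x'))_{n\ge r}$ vanishes, so the list $d_r,\dots,d_N,0$ is monotone. By (V1) and (V2),
\[
V(0,d_1,\dots,d_N,0)\le V(0,b_1,\dots,b_r,0)\le\|h\| .
\]
This proves \eqref{eq:claim} in case (ii).

\smallskip
\textbf{Step 4.} \textit{The mapping $T$ is nonexpansive.} From \eqref{eq:diff}, (d) and \eqref{eq:claim} we obtain
\[
\|Tx-Tx'\|\le\|h\|+4\sum_n\eta_nM_n .
\]
By (b) and (d), $q(y_{n+1}-y_n)\le3\eta_n$, and hence $q(Tx-Tx')\le3\sum_n\eta_nM_n$. Finally, \eqref{eq:eta} gives
\[
\nn{Tx-Tx'}\le\|h\|+7\sum_n\eta_nC_n\,q(h)\le\nn{x-x'} .
\]
Therefore $K$ fails the FPP for $\nn{\cdot}$.
\end{proof}

\begin{rem}\label{rem:J}
Nonreflexive M-embedded spaces contain $c_0$, whereas $J$ does not. So Theorem \ref{thm:renorm} shows that a space with property (W) need not even be isomorphic to an M-embedded space.
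\end{rem}

\section{The case of Lindenstrauss spaces, C$^*$-algebras and spaces with an unconditional basis}\label{sec:class}

When the dual of $X$ is L-embedded, the necessary condition of Section \ref{sec:sets} coincides with the sufficient condition of Theorem \ref{thm:M}. This gives our main result.

\begin{thm}\label{thm:main}
Let $X$ be a Banach space whose dual is L-embedded. The following statements are equivalent.
\begin{enumerate}
\item Every closed bounded convex subset of $X$ with the FPP is weakly compact.
\item For every closed bounded convex set $K\subset X$ that is not weakly compact, there is a nonexpansive mapping of $X$ into $K$ without fixed points.
\item $\gamma(X)\le1$.
\item $X$ is M-embedded.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is clear. Theorem \ref{thm:cone} gives $(1)\Rightarrow(3)$, and Theorem \ref{thm:M} gives $(4)\Rightarrow(2)$.

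$(3)\Rightarrow(4)$. Write $X^{***}=X^*\oplus_1S$ and let $\varphi\in S$. Since $\pi\varphi\in X^*$, Lemma \ref{lem:gamma} yields
\[
\|\varphi\|+\|\pi\varphi\|=\|\varphi-\pi\varphi\|\le\|\varphi\| .
\]
Thus $\pi\varphi=0$, which means that $S\subset X^\perp$. Both $S$ and $X^\perp$ are algebraic complements of $X^*$, so $S=X^\perp$.
\end{proof}

To apply the theorem we recall three known facts.
\begin{enumerate}
\item[(I)] The spaces $L_1(\mu)$ and the preduals of von Neumann algebras are L-embedded \cite[Section IV.1]{HWW}. So Lindenstrauss spaces and C$^*$-algebras have L-embedded duals.
\item[(II)] A Lindenstrauss space is M-embedded if and only if it is isometric to some $c_0(\Gamma)$. A C$^*$-algebra is M-embedded if and only if it is $*$-isomorphic to a $c_0$-sum of algebras $\mathcal K(H_j)$ of all compact operators on Hilbert spaces $H_j$ \cite[Sections III.1 and III.2]{HWW}.
\item[(III)] The spaces $c_0$ and $\mathcal K(\ell_2)$ have the weak FPP, by \cite{Mau} and \cite{DR} respectively.
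\end{enumerate}

\begin{cor}\label{cor:lind}
For a Lindenstrauss space $X$, the following statements are equivalent.
\begin{enumerate}
\item The FPP characterizes weak compactness in $X$.
\item $X$ has property (W).
\item $X$ is isometric to $c_0(\Gamma)$ for some set $\Gamma$.
\end{enumerate}
In particular, every isometric predual of $\ell_1$ other than $c_0$ contains a non-weakly compact closed bounded convex set with the FPP.
\end{cor}

\begin{cor}\label{cor:cstar}
For a C$^*$-algebra $A$, the following statements are equivalent.
\begin{enumerate}
\item The FPP characterizes weak compactness in $A$.
\item $A$ has property (W).
\item $A$ is $*$-isomorphic to a $c_0$-sum of algebras $\mathcal K(H_j)$.
\end{enumerate}
In particular, a nonempty closed bounded convex set of compact operators on a Hilbert space has the FPP if and only if it is weakly compact.
\end{cor}

\begin{proof}[Proof of Corollaries \ref{cor:lind} and \ref{cor:cstar}]
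In both cases, (2) and (3) are equivalent by Theorem \ref{thm:main}, (I) and (II), and (1) implies (2) by definition. It remains to check that the spaces in (3) have the weak FPP.

A continuous self-mapping of a nonempty closed convex set has a nonempty separable closed convex invariant subset, so it suffices to consider separable subspaces. A separable subspace of $c_0(\Gamma)$ embeds isometrically into $c_0$. A separable subspace of a $c_0$-sum of algebras $\mathcal K(H_j)$ embeds isometrically into $\mathcal K(\ell_2)$. The conclusion follows from (III).
\end{proof}

By Corollary \ref{cor:dense}, property (W) is never invariant under renorming in a nonreflexive space. The appropriate isomorphic question is whether it holds for \emph{some} equivalent norm. For spaces with an unconditional basis we have a complete answer.

\begin{thm}\label{thm:unc}
Let $X$ be a Banach space with an unconditional basis. The following statements are equivalent.
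\begin{enumerate}
\item $X$ has an equivalent norm for which the FPP characterizes weak compactness.
\item $X$ has an equivalent norm with property (W).
\item $X$ does not contain a subspace isomorphic to $\ell_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is Corollary \ref{cor:l1}. If (3) holds, the basis is shrinking by a theorem of James \cite[Theorem 1.c.9]{LT}. After passing to an equivalent norm and rescaling the basis, we may assume that it is normalized and $1$-unconditional. Theorem \ref{thm:renorm} then gives (1).
\end{proof}

We end with two questions that our methods do not answer. Example \ref{ex:sum} and Remark \ref{rem:J} show that, among all Banach spaces, property (W) lies strictly between being M-embedded and the inequality $\|I-\pi\|\le1$. We do not know an intrinsic description of it in that generality. We also do not know whether Theorem \ref{thm:unc} holds for all spaces with separable dual, and in particular whether $C([0,\omega^\omega])$ has an equivalent norm with property (W).

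\end{document}
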